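\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Subsets with distinct distances in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\maketitle

\begin{abstract}
Let $f_d(n)$ be the least $N$ such that among any $N$ points of $\R^d$ there are $n$ whose
$\binom{n}{2}$ distances are all different. Erd\H{o}s and Straus showed that $f_d(n)$ is at most
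exponential in $d$, and Erd\H{o}s asked whether $f_d(n)=2^{o(d)}$ for every fixed~$n$.
This was known for $n=3$. We answer the question affirmatively for all $n$, by bounding
$f_d(n)$ by a polynomial in $d$ of degree less than $n^3/2$.

The result comes from an extension of the rank bound for matrices with few distinct entries.
We show that the bound remains valid for Gram matrices if, instead of confining the entries
to a short list of values, one only asks that each small principal submatrix satisfy one of a
short list of linear equations.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
A set of points in $\R^d$ that determines only $s$ distances cannot be large: by a theorem of
Bannai, Bannai and Stanton \cite{bbs} and of Blokhuis \cite{blokhuis}, it has at most
$\binom{d+s}{s}$ points. So, once a set has more than polynomially many points, it determines many
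distances. This paper is about finding those distances on a few points.

Call a finite set of points \emph{rainbow} if no two pairs of its points are at the same distance.
For $n\geq 3$, define
\[
  f_d(n)\eqdef\min\{N : \text{every }N\text{-point subset of }\R^d\text{ has a rainbow }n\text{-point subset}\}.
\]

The function has been studied in two regimes. In the first, $d$ is fixed and $n$ grows. For $d=1$
the problem is that of finding Sidon subsets, and Koml\'os, Sulyok and Szemer\'edi \cite{kss}
proved that $f_1(n)=\Theta(n^2)$. For the plane see Charalambides \cite{charalambides}.
For every $d\geq 2$, Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky \cite{cfghuz} showed
that $f_d(n)=O_d(n^{3d-3})$, improving on Thiele \cite{thiele}. Their proof goes by induction on the
dimension, and gives up a factor of about $n^3$ at each step.

In the second regime, which is ours, $n$ is fixed and $d$ grows. Erd\H{o}s \cite{erdos} reported
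that he and Straus had proved $f_d(n)\leq c_n^d$. His question of whether
\begin{equation}\label{eq:question}
  f_d(n)=2^{o(d)}\qquad\text{for every fixed }n
\end{equation}
is recorded as Problem 1088 in \cite{bloom}. A set with no rainbow triple is a set in which every
triangle is isosceles. Blokhuis \cite{blokhuis} showed that such sets have at most
$\binom{d+2}{2}$ points, which gives $f_d(3)=d^2/2+O(d)$. His argument decomposes an isosceles
set into two-distance sets, and is special to $n=3$. We know of no earlier subexponential bound
for any $n\geq 4$.

We shall prove \eqref{eq:question}, with a polynomial in place of $2^{o(d)}$.

\subsection{General remarks on upper bounds}
Our point of departure is the bound around which Bukh's study \cite{bukh} of matrices with few
distinct entries is built. It goes back to Koornwinder \cite{koornwinder} and to Frankl and Wilson
\cite{frankl_wilson}. We write $f[M]$ for the result of applying $f$ to every entry of a matrix $M$.

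\begin{proposition}[{\cite[Section~3]{bukh}}]\label{prop:rank}
If $M$ has rank $r$ and $f$ is a univariate polynomial of degree $s$, then
$\rank f[M]\leq\binom{r+s}{s}$.
\end{proposition}

When the off-diagonal entries of $M$ take $s$ values, none of which occurs on the diagonal, one lets
$f$ vanish on those values. Then $f[M]$ is nonsingular, and so $M$ has at most $\binom{r+s}{s}$ rows.

For our problem there is no list of values on which $f$ could vanish. A set with no rainbow triple
may determine arbitrarily many distances, as happens when $\abs{x_i-x_j}$ depends only on $\min(i,j)$.
If we build a rainbow set one point at a time, then at each step there is a short list of values to avoid,
but the list depends on the points that were already chosen.

The remedy is to note that the \emph{leading term} of $f$ does not depend on its roots. We use the
dimension count behind Proposition~\ref{prop:rank} once, to get a vector that is killed by all
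the low entrywise powers of the Gram matrix. That vector certifies, from the leading form alone, that
a polynomial does not vanish on our set. We then choose the points so that the leading forms needed
in all the later steps stay certified.

Two of the ingredients are borrowed. Vectors orthogonal to the polynomials of low degree, together
with the positivity of a sum of squares of moments, are used for few-distance sets by Blokhuis
\cite{blokhuis} and by Petrov and Pohoata \cite{petrov_pohoata}. The passage to leading forms is
Macaulay's notion of an inverse system \cite{macaulay}. The new step is Lemma~\ref{lem:step}.

\section{Statement of results}\label{sec:results}
\subsection{Distinct distances}
The main result says that $f_d(n)$ grows polynomially with the dimension.

\begin{theorem}[Proved in Section~\ref{sec:main}]\label{thm:main}
Let $d\geq 1$ and $n\geq 3$, and put $K=3\binom{n}{3}$. Then
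\[
  \binom{d+1}{\binom{n}{2}-1}<f_d(n)\leq 2n^3\binom{d+K-1}{K-1}+3.
\]
In particular, $f_d(n)=O_n(d^{K-1})$, and \eqref{eq:question} holds.
\end{theorem}

The lower bound comes from a standard few-distance set. For $n=3$ the exponents of $d$ in the two
bounds agree. For larger $n$ they do not, and we do not determine the true exponent.

The right side is at most $(d+1)^{O(n^3)}$, with an absolute constant in the exponent. Hence
any $N$ points in $\R^d$ contain a rainbow subset of size
$\Omega\bigl((\log N/\log(d+1))^{1/3}\bigr)$.

A smaller exponent suffices if we only forbid equal distances from a common point.
Call a set \emph{scalene} if $\abs{x-y}\neq\abs{x-z}$ for all distinct $x,y,z$ in it, and define
$\widetilde f_d(n)$ as we did $f_d(n)$, with `scalene' in place of `rainbow'.

\begin{theorem}[Proved in Section~\ref{sec:main}]\label{thm:scalene}
Let $d\geq 1$ and $n\geq 3$, and put $K'=3\binom{n-1}{2}$. Then
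\[
  \binom{d+1}{n-2}<\widetilde f_d(n)\leq 2n^3\binom{d+K'-1}{K'-1}+3.
\]
\end{theorem}

\subsection{Distinct inner products}
Theorem~\ref{thm:main} is deduced from a statement about Gram matrices, which also has a
consequence for set systems.

\begin{theorem}[Proved in Section~\ref{sec:main}]\label{thm:gram}
Let $n\geq 3$ and $K=3\binom{n}{3}$.
\begin{enumerate}
\item Every set of more than $\binom{r+K-1}{K-1}$ vectors in $\R^r$ contains $n$ vectors whose
$\binom{n}{2}$ pairwise inner products are all different.
\item Every family of more than $\sum_{i<K}\binom{r}{i}$ subsets of an $r$-element set contains
$n$ sets whose $\binom{n}{2}$ pairwise intersections all have different sizes.
\end{enumerate}
\end{theorem}

In the language of matrices, part (a) concerns a positive semidefinite matrix of rank $r$ with distinct
rows. It says that if the matrix is large, then in some $n$-by-$n$ principal submatrix the entries above
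the diagonal are all different. Semidefiniteness cannot be dropped, as we show in Section~\ref{sec:constr}.

\subsection{Linear relations between inner products}
Our general result allows arbitrary linear equations in place of equalities between two entries.
Fix $n\geq 2$. A \emph{relation} is an equation
\begin{equation}\label{eq:relation}
  \sum_{1\leq i<j\leq n} c_{ij}g_{ij}=c
\end{equation}
in the variables $g_{ij}$, with real coefficients, in which some $c_{ij}$ is non-zero. A tuple of
vectors $(x_1,\dotsc,x_n)$ \emph{satisfies} the relation if \eqref{eq:relation} holds for
$g_{ij}=\ip{x_i}{x_j}$.

The \emph{level} of the relation is the largest $l$ such that $c_{il}\neq 0$ for some $i$. Its
\emph{direction} is the vector
\[
  (c_{1l},\dotsc,c_{l-1,l},0,\dotsc,0)\in\R^{n-1}.
\]
We always scale a relation so that the last non-zero coordinate of its direction is $1$.
For a finite set $E$ of relations, let $m_l(v)$ be the number of relations in $E$ that have level $l$
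and direction $v$. The \emph{width} of $E$ is
\[
  w(E)\eqdef\sum_v \max_l m_l(v).
\]
The width is at most $\abs{E}$, and is often much smaller.

\begin{theorem}[Proved in Section~\ref{sec:upper}]\label{thm:relations}
Let $X\subset\R^r$ be a finite set, and let $E$ be a non-empty set of relations of width $w$. Suppose
every tuple in $X^n$, with repetitions allowed, satisfies at least one relation from $E$. Then every real-valued
function on $X$ is the restriction of a polynomial of degree less than $w$. In particular,
\[
  \abs{X}\leq\binom{r+w-1}{w-1}.
\]
For every fixed $n$ and $w$, there is a set $E$ for which this bound is attained up to a factor of $1+O(1/r)$.
\end{theorem}

For $n=2$ the relations are of the form $g_{12}=c$. In that case Theorem~\ref{thm:relations}
contains the bound that Proposition~\ref{prop:rank} gives for unit vectors with $w-1$ distinct distances.

\section{Upper bounds}\label{sec:upper}
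In this section a \emph{form} is a homogeneous real polynomial in $r$ variables. The \emph{leading form}
$\overline{p}$ of a non-zero polynomial $p$ is its homogeneous part of top degree. For a sequence
$I=(i_1,\dotsc,i_b)\in[r]^b$ we write $z_I$ for the monomial $z_{i_1}\dotsb z_{i_b}$. Thus
\begin{equation}\label{eq:power}
  \ip{y}{z}^b=\sum_{I\in[r]^b} y_I z_I.
\end{equation}

Let $X\subset\R^r$ be finite, and let $\mu\colon X\to\R$ be a function that is not identically zero.
For a polynomial $p$, put
\[
  \mu(p)\eqdef\sum_{z\in X}\mu(z)p(z).
\]
The \emph{order} of $\mu$ is the least degree of a polynomial $p$ with $\mu(p)\neq 0$. It is finite,
because every function on $X$ is the restriction of a polynomial. We denote the order by $k$.

The order has a description in terms of the Gram matrix $M$ of $X$. If $M^{\circ b}$ is the $b$-th entrywise
power of $M$, then \eqref{eq:power} gives $\mu^TM^{\circ b}\mu=\sum_{I\in[r]^b}\mu(z_I)^2$. So, $k$ is the
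least exponent for which $\mu$ is not in the kernel of $M^{\circ k}$.

We say that a form $G$ of degree $e\leq k$ is \emph{visible} if $\mu(GT)\neq 0$ for some form $T$ of degree
$k-e$. Visible forms are non-zero.

\begin{lemma}\label{lem:visible}\
\begin{enumerate}
\item The constant form $1$ is visible.
\item Every form that divides a visible form is visible.
\item If the leading form of a polynomial $p$ is visible, then $p(y)\neq 0$ for some $y\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mu$ vanishes on polynomials of degree less than $k$, we have $\mu(P)=\mu(\overline{P})$ for every
polynomial $P$ of degree $k$. Part (a) follows by taking $P$ with $\mu(P)\neq 0$. For part (b),
if $G=G_1G_2$ and $\mu(GT)\neq 0$, then the form $G_2T$ shows that $G_1$ is visible. For part (c), let $T$
be a form of degree $k-\deg p$ with $\mu(\overline{p}T)\neq 0$. Then $\mu(pT)=\mu(\overline{p}T)\neq 0$,
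and so $p$ cannot vanish on all of $X$.
\end{proof}

The next lemma is the heart of the argument. It finds a point $y\in X$ that lies off a given hypersurface,
and whose own linear forms can be appended to a visible form.

\begin{lemma}\label{lem:step}
Let $G$ be a visible form, and let $p$ be a non-zero polynomial whose leading form divides $G$.
Let $u_1,\dotsc,u_b\in\R^r$, where $0\leq b\leq k-\deg G$. Then there is a point $y\in X$ such that
$p(y)\neq 0$ and the form
\[
  z\mapsto G(z)\prod_{j=1}^b\ip{y-u_j}{z}
\]
is visible.
\end{lemma}
\begin{proof}
As $G$ is visible, $\mu$ is non-zero on the product of $G$ with some monomial of degree $k-\deg G$.
Write that monomial as $Tz_{I_0}$, where $I_0\in[r]^b$ and $T$ is a monomial of degree $k-\deg G-b$.
The real numbers
\[
  a_I\eqdef\mu(GTz_I),\qquad I\in[r]^b,
\]
are then not all zero. Define a polynomial $q$ by
\[
  q(y)\eqdef\sum_{z\in X}\mu(z)\,G(z)\,T(z)\prod_{j=1}^b\ip{y-u_j}{z}.
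\]
Its degree is at most $b$. By \eqref{eq:power}, its homogeneous part of degree $b$ is
\[
  Q(y)=\sum_{z\in X}\mu(z)\,G(z)\,T(z)\ip{y}{z}^b=\sum_{I\in[r]^b}a_Iy_I.
\]
We now evaluate $\mu$ on the form $GQT$, which has degree $k$. We get
\begin{equation}\label{eq:squares}
  \mu(GQT)=\sum_{I\in[r]^b}a_I\,\mu(GTz_I)=\sum_{I\in[r]^b}a_I^2>0.
\end{equation}
Hence $Q$ is non-zero, which makes it the leading form of $q$, and $GQ$ is visible.

The leading form of $pq$ is $\overline{p}Q$, which divides $GQ$. By parts (b) and (c) of
Lemma~\ref{lem:visible}, there is $y\in X$ with $p(y)q(y)\neq 0$. For this $y$, the inequality
$q(y)\neq 0$ says that $\mu$ is non-zero on the product of $G(z)\prod_j\ip{y-u_j}{z}$ with $T$.
That product has degree $k$, and so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
The sharpness is shown in Section~\ref{sec:constr}. The polynomials of degree less than $w$ form a space of
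dimension $\binom{r+w-1}{w-1}$, and so it is enough to prove the assertion about functions on $X$.

Suppose that the restrictions of these polynomials form a proper subspace of $\R^X$. Let $\mu$ be a non-zero
vector orthogonal to that subspace. Its order satisfies $k\geq w$. We shall construct a tuple in $X^n$ that
satisfies no relation from $E$.

List the directions of the relations in $E$ as $v^{(1)},\dotsc,v^{(w)}$, where a direction $v$ is repeated
$\max_l m_l(v)$ times. For a direction $v$, let $t(v)$ be the position of its last non-zero coordinate,
so that $1\leq t(v)\leq n-1$. Once $x_1,\dotsc,x_m$ have been chosen, the linear form
\[
  \ell_v(z)\eqdef\Bigl\langle\sum_{i\leq t(v)}v_ix_i,\;z\Bigr\rangle
\]
is defined for all $v$ with $t(v)\leq m$, and we put
\[
  G_m\eqdef\prod_{s\,:\,t(v^{(s)})\leq m}\ell_{v^{(s)}}.
\]

\textsc{Claim:} For each $m=0,1,\dotsc,n$ there are $x_1,\dotsc,x_m\in X$ such that $G_m$ is visible,
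and no relation from $E$ of level at most $m$ is satisfied.\smallskip

A relation of level at most $m$ involves only $x_1,\dotsc,x_m$, and so the claim is meaningful. For $m=0$ it
holds by Lemma~\ref{lem:visible}(a). Suppose that it holds for some $m<n$. We look for the next point $y=x_{m+1}$.

Consider a relation from $E$ of level $m+1$, and let $v$ be its direction. We have $t(v)\leq m$. After
$x_1,\dotsc,x_m$ are substituted, the relation becomes
\[
  \ell_v(y)-\gamma=0
\]
for a real number $\gamma$ that does not depend on $y$. The form $\ell_v$ is non-zero, because it is a factor of
the visible form $G_m$. Let $p(y)$ be the product of the left sides over all the relations of level $m+1$,
with $p=1$ if there are none. Whatever the numbers $\gamma$ are, the leading form of $p$ is
$\prod_v\ell_v^{\,m_{m+1}(v)}$. By the choice of the list $v^{(1)},\dotsc,v^{(w)}$, this divides $G_m$.

Next, $G_{m+1}$ is obtained from $G_m$ by appending the factors $\ell_{v^{(s)}}$ with $t(v^{(s)})=m+1$. Since
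the last non-zero coordinate of a direction is $1$, each of these factors is of the form
\[
  \ip{y-u}{z},\qquad\text{where }u=-\sum_{i\leq m}v^{(s)}_ix_i
\]
does not depend on $y$. The number $b$ of these factors satisfies $\deg G_m+b\leq w\leq k$.

Lemma~\ref{lem:step} thus gives $y\in X$ for which $p(y)\neq 0$ and $G_{m+1}$ is visible. This proves the claim
for $m+1$.

The case $m=n$ of the claim contradicts the hypothesis of the theorem.
\end{proof}

\section{Sets with few points on every sphere}\label{sec:spheres}
On a sphere, distances and inner products carry the same information, and so Theorem~\ref{thm:relations} will
bound the number of points on each sphere. To pass to arbitrary sets we use a standard sampling argument.
It is due in essence to Babai \cite{babai}, and it is the inductive step in \cite{cfghuz}. We need it only once.

\begin{lemma}\label{lem:sampling}
Let $X\subset\R^d$ be a set of $N$ points, of which at most $m$ lie on any one sphere, where $m\geq 1$.
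If $N\geq 2n^3m+3$, then $X$ has a rainbow $n$-point subset.
\end{lemma}
\begin{proof}
Choose distinct points $y_1,\dotsc,y_{2n}$ of $X$ uniformly at random. Fix two different pairs of indices
$\{a,b\}$ and $\{i,j\}$, labelled so that $j\notin\{a,b\}$. Condition on $y_a$, $y_b$ and $y_i$. The point $y_j$
is then uniform on a set of at least $N-3$ points. The equality $\abs{y_i-y_j}=\abs{y_a-y_b}$ confines $y_j$
to a sphere centered at $y_i$, and so has probability at most $m/(N-3)$.

There are fewer than $2n^2$ pairs of indices, and hence fewer than $2n^4$ ways to choose two of them.
The expected number of equalities is therefore at most $2n^4m/(N-3)\leq n$. Take a sample with at most $n$
equalities, and delete one point involved in each. At least $n$ points remain, and they form a rainbow set.
\end{proof}

\section{Constructions}\label{sec:constr}
\subsection{Few-distance sets}
All of our lower bounds use the classical example that shows Proposition~\ref{prop:rank} to be asymptotically
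tight; see the concluding section of \cite{bukh}. Let $X(r,s)\subset\R^r$ be the set of characteristic vectors of the
$s$-element subsets of $[r]$. It has $\binom{r}{s}$ points, and its inner products belong to $\{0,1,\dotsc,s\}$.

\begin{lemma}\label{lem:johnson}
For every $s\geq 1$ there is a set of $\binom{d+1}{s}$ points in $\R^d$ that determines at most $s$ distances.
\end{lemma}
\begin{proof}
The set $X(d+1,s)$ lies in an affine hyperplane of $\R^{d+1}$. The squared distances between its distinct points
belong to $\{2,4,\dotsc,2s\}$.
\end{proof}

The same example proves the last assertion of Theorem~\ref{thm:relations}. Let $E$ consist of the relations
$g_{12}=c$ for $c=0,1,\dotsc,w-1$. Then $E$ has width $w$, and every tuple from $X(r,w-1)$ satisfies one of its
relations. For fixed $w$, the ratio of $\binom{r+w-1}{w-1}$ to $\binom{r}{w-1}$ is $1+O(1/r)$.

\subsection{Indefinite forms}
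Positivity enters the proof of Theorem~\ref{thm:relations} only in \eqref{eq:squares}, but it is indispensable.
Let $A$ be the $2^m$-by-$m$ matrix whose rows are all the vectors in $\{0,1\}^m$. The symmetric matrix
\[
  \begin{pmatrix}0&A\\A^T&0\end{pmatrix}
\]
has rank $2m$ and more than $2^m$ distinct rows. It has only two distinct entries, and so none of its $3$-by-$3$
principal submatrices has three different entries above the diagonal. Thus Theorem~\ref{thm:gram}(a) has no
analogue, with a subexponential bound, for indefinite bilinear forms.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:scalene} and \ref{thm:gram}}\label{sec:main}
It remains to compute two widths. Let $E_n$ be the set of all the relations that equate two different variables
$g_{ij}$. Let $E_n'\subset E_n$ consist of those in which the two pairs of indices intersect.

\begin{lemma}\label{lem:width}
For $n\geq 3$ we have $w(E_n)=3\binom{n}{3}$ and $w(E_n')=3\binom{n-1}{2}$. A tuple that satisfies no relation
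from $E_n'$ consists of distinct vectors.
\end{lemma}
\begin{proof}
Let $e_1,\dotsc,e_{n-1}$ be the standard basis of $\R^{n-1}$. The relations of level $l$ in $E_n$ are of two kinds.
\begin{itemize}
\item The relation $g_{jl}-g_{il}=0$, with $i<j<l$, has direction $e_j-e_i$. It is the only relation of level $l$ with that
direction, and it belongs to $E_n'$.
\item The relation $g_{il}-g_{ab}=0$, with $i<l$ and $a<b<l$, has direction $e_i$. For a given $i$ there are
$\binom{l-1}{2}$ of these, of which $l-2$ belong to $E_n'$.
\end{itemize}
All these counts are largest when $l=n$. Hence
\begin{align*}
  w(E_n)&=\binom{n-1}{2}+(n-1)\binom{n-1}{2}=3\binom{n}{3},\\
  w(E_n')&=\binom{n-1}{2}+(n-1)(n-2)=3\binom{n-1}{2}.
\end{align*}
Finally, if $x_i=x_j$ with $i\neq j$, and $l$ is any third index, then $\ip{x_i}{x_l}=\ip{x_j}{x_l}$,
which is a relation from $E_n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
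Let $X\subset\R^r$ be a finite set that has no $n$ vectors with pairwise different inner products.
By the last part of Lemma~\ref{lem:width}, every tuple in $X^n$ satisfies a relation from $E_n$. As $w(E_n)=K$,
Theorem~\ref{thm:relations} shows that every function on $X$ is the restriction of a polynomial of degree less than $K$.
This gives $\abs{X}\leq\binom{r+K-1}{K-1}$, which is part (a).

For part (b), let $X$ be the set of characteristic vectors of the family. Inner products are then the sizes of
intersections. On $\{0,1\}^r$ every polynomial of degree less than $K$ agrees with a multilinear one of degree less than $K$,
and those span a space of dimension $\sum_{i<K}\binom{r}{i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rainbow $n$-point set determines $\binom{n}{2}$ distances. So, the lower bound follows from Lemma~\ref{lem:johnson} with
$s=\binom{n}{2}-1$.

For the upper bound, put $m=\binom{d+K-1}{K-1}$, and let $X\subset\R^d$ be a set of $2n^3m+3$ points.
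If no sphere contains more than $m$ points of $X$, then we are done by Lemma~\ref{lem:sampling}.
Otherwise, take a sphere that does, move its center to the origin, and let $\rho$ be its radius.
By Theorem~\ref{thm:gram}(a), some $n$ points of $X$ on this sphere have pairwise different inner products. Since
\begin{equation}\label{eq:sphere}
  \abs{x-y}^2=2\rho^2-2\ip{x}{y}
\end{equation}
for $x$ and $y$ on the sphere, these points form a rainbow set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalene}]
Every point of a scalene $n$-point set is at $n-1$ different distances from the others. So, the lower bound follows from
Lemma~\ref{lem:johnson} with $s=n-2$.

For the upper bound, put $m=\binom{d+K'-1}{K'-1}$, and let $X\subset\R^d$ be a set of $2n^3m+3$ points.
Rainbow sets are scalene. Hence, by Lemma~\ref{lem:sampling}, we may assume that more than $m$ points of $X$ lie on a
sphere, and that its center is the origin. By Theorem~\ref{thm:relations} and Lemma~\ref{lem:width}, some $n$-tuple of these
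points satisfies no relation from $E_n'$. Its points are distinct, and by \eqref{eq:sphere} they form a scalene set.
\end{proof}

\section{Remarks and open problems}
\begin{itemize}
\item Theorem~\ref{thm:main} places the exponent
\[
  \limsup_{d\to\infty}\frac{\log f_d(n)}{\log d}
\]
between $\binom{n}{2}-1$ and $3\binom{n}{3}-1$. For $n=4$ these numbers are $5$ and $11$.
Is the exponent $O(n^2)$?

\item The gap between $n^2$ and $n^3$ is of the same nature as the gap between the algebraic and the greedy
constructions of Sidon sets. Our proof is greedy. On the other hand, suppose that $n-1$ is a prime power, and put
$s=\binom{n}{2}$. Singer \cite{singer} constructed an $n$-element set $D\subset\Z/(2s+1)\Z$ whose non-zero differences are
all distinct. The arcs $\{a,a+1,\dotsc,a+s-1\}$, with $a\in D$, have pairwise intersections of sizes $0,1,\dotsc,s-1$,
each of which occurs once. So, $X(r,s)$ has a rainbow $n$-point subset for all $r\geq 2s+1$. For these $n$, the
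choice of $s$ in the proof of the lower bound cannot be increased.

\item For fixed $d$, Theorem~\ref{thm:main} gives only $f_d(n)=O_d(n^{3d+3})$, which is weaker than the bound in \cite{cfghuz}.
If the theorem held with $K=O(n^2)$ for all $d$, then it would give $f_d(n)=O_d(n^{2d+3})$, and so would improve on that bound
for $d\geq 7$.

\item Theorem~\ref{thm:gram} applies to any quantity that is determined by, and determines, an inner product in a space
of polynomial dimension. For example, represent a line through the origin of $\R^d$ by $x\otimes x$, where $x$ is a unit vector
on the line. It follows that among any $O_n(d^{2K-2})$ lines, with a suitable constant, there are $n$ lines whose pairwise angles
are all different.

\item The paper \cite{cfghuz} also treats subsets in which all the non-degenerate simplices of a given dimension have
different volumes. Squared volumes are not linear in the inner products, and so Theorem~\ref{thm:relations} does not apply.
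We do not know if the analogue of $f_d(n)$ for areas of triangles is polynomial in $d$.
\end{itemize}

\end{document}
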